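# Turing patterns and solitary structures of arbitrary shape under global control

Claude

*Autonomous unpublished manuscript*

**Abstract.** The suppression of stationary patterns by global control is studied in the sharp-kink limit of Pismen's three-variable model, with no assumption on the shape, topology or number of domains. All stripes and labyrinths spanning a plate are unstable once the control exceeds twice the level that destroys a thin straight band. For inhibitor strength $\mu\ge2$ we find exactly the level at which the last solitary structure is lost, and the largest number of structures sustainable below it. Both limits are attained by disks, and near the critical level no other shape is stable. The same level marks the return to homogeneity on a large plate. Two-sided bounds are obtained for $\mu<2$.

## I. Introduction

Stationary patterns in an activator–inhibitor system with widely separated diffusion lengths consist of domains of two alternative states, divided by thin kinks. The domains may be straight bands or disks, but often they are neither: gel reactors, for example, produce labyrinths [3]. A global variable, such as the composition of the gas over a catalyst, couples all domains through their total area. When this feedback is positive, it acts against patterns. In the computations of Middya and Luss [2], growing control removed first the stripes, then the spots, and finally left a homogeneous state.

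Pismen [1] explained this sequence by finding the existence and stability regions of straight bands and disks. Such a calculation shows when these two shapes fail. It does not show that the pattern disappears, since another shape might take over.

The same interface model without global control has been much studied [4,5]. Muratov [6] derived the stationarity and stability equations for arbitrary domains and a scaling law for the size of stable ones, and analysed spots, stripes and annuli. Chen, Choi and Ren [7] described the existence and stability of disks completely. The stability threshold of the ball in three dimensions was found recently [8]. Other recent work concerns absolute minimizers of the energy, which are round for unscreened repulsion in three dimensions [9], but need not be round when it is screened [10,11]. The sharp results thus refer to prescribed shapes or to ground states, whereas an observed pattern need only be locally stable. To our knowledge, no sharp criterion covering all stable shapes has been given.

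The purpose of this paper is to obtain one. Let $g$ be the strength of the control and $\sigma=3\sqrt2\,\mu$ that of the inhibitor. We show that a stable pattern spanning a plate of side $L$ requires $g\le(\sigma/L)\coth(L/2)$. For $\mu\ge2$, we show that $N$ solitary structures of unrestricted shape can be stable if and only if

$$
Ng\le g_*(\sigma)\equiv\frac1{2\pi}\max_{a>0}\left\{\sigma\left[I_0(a)K_0(a)-I_1(a)K_1(a)\right]-\frac1{a^3}\right\},\tag{1}
$$

where $I_n,K_n$ are modified Bessel functions.

The tools are classical. We test stability with pieces of a translation mode, an idea related to that of Casten, Holland and Matano [12], and with a dilation, as in Derrick's argument [13]. The result of the latter test is compared with its value for a disk using the inequalities of Riesz [14] and Hall [15]. The main difficulty is that the kernel produced by the dilation is not monotonic.

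The model is formulated in Section II, and the band and the disk are treated in Section III. Extended patterns are considered in Section IV, solitary structures in Section V, and their interaction in Section VI. Elementary estimates are collected in the Appendix.

## II. Basic equations

### A. Equation of motion

The model of Ref. [1] couples an activator $u$, an inhibitor $v$ and a global variable $U$:

$$
\gamma u_t=\epsilon^2\nabla^2u+(1-u^2)u+\epsilon(U-v),\qquad
v_t=\nabla^2v-v-\nu+\mu u,\qquad
U=U_0+\frac\beta\epsilon\left(\langle u\rangle-1\right).
$$

Let $\Omega$ be the region occupied by the lower state and $A$ its area. Its boundary $\Gamma$ consists of finitely many disjoint smooth closed curves, with total length $P$, outward normal $\mathbf n$ and curvature $\kappa$ (positive for a disk). For small $\epsilon$ and a quasistationary inhibitor, the expansion of Ref. [1] gives $v=\mu-\nu-2\mu w$ and the rescaled normal speed

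$$
c=p+gA-\kappa-\sigma w,\qquad w(\mathbf x)=\int_\Omega G(\mathbf x-\mathbf x')\,d\mathbf x'.\tag{2}
$$

Here $G$ is the Green's function of $1-\nabla^2$. With $b=3/\sqrt2$ and $\Sigma$ the area of the reacting surface,

$$
\sigma=2b\mu,\qquad p=b(\mu-\nu-U_0),\qquad g=2b\beta/(\epsilon\Sigma).
$$

All our statements concern Eq. (2), with $\sigma>0$ and $g\ge0$. We use two settings.

- A *plate* is a square of side $L$ with periodic boundary conditions.
- A *solitary structure* is a bounded stationary $\Omega$ in the plane, where $G=K_0(r)/2\pi$. It may have holes and several components. As in Ref. [1], $N$ such structures, infinitely far apart, interact only through their total area.

In both settings

$$
0\le w\le1,\qquad|\nabla w|\le\tfrac12.\tag{3}
$$

The second bound holds because any directional derivative of $G$ has zero integral and absolute integral at most 1.

A pattern is stationary when

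$$
\kappa+\sigma w=\Lambda\equiv p+gA\quad\text{on }\Gamma.\tag{4}
$$

It is then a critical point of $E=P+\frac\sigma2\int_\Omega w-\Lambda A$ at fixed $\Lambda$. Any shape on which $\kappa+\sigma w$ is constant is stationary for a suitable bias $\nu$. On a plate, interchanging the two states takes $\Lambda$ to $\sigma-\Lambda$ and preserves stability.

### B. Stiffness of a pattern

Linearizing Eq. (2) for a normal displacement $\phi$ gives a self-adjoint problem. It has no growing mode if and only if

$$
Q(\phi)\ge g\left(\int_\Gamma\phi\,dl\right)^2\quad\text{for all }\phi,\tag{5}
$$

where $l$ is the arc length and

$$
Q(\phi)=\int_\Gamma\left[\phi_l^2-\kappa^2\phi^2+\sigma(\partial_nw)\phi^2\right]dl+\sigma\iint_{\Gamma\times\Gamma}G\,\phi\,\phi'\,dl\,dl'.\tag{6}
$$

The form $Q$ is the second variation of $E$ [6,16]. We call a stationary pattern *stable* if Eq. (5) holds, so that neutral modes are allowed. Its *stiffness* is

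$$
S=\inf\left\{Q(\phi):\ \int_\Gamma\phi\,dl=1\right\}.
$$

The pattern is stable exactly when $g\le S$. The problem is therefore to find the stiffest solution of Eq. (4).

## III. Regular structures

The results of this section are essentially known [1,6,7]. We derive them in the form needed below.

### A. Straight band

On a plate, $G=L^{-1}\sum_qG_q(x)e^{iqy}$, where $q$ is a multiple of $2\pi/L$ and

$$
G_q(x)=\frac{\cosh\tilde q(L/2-x)}{2\tilde q\sinh(\tilde qL/2)},\qquad\tilde q=\sqrt{1+q^2},\quad0\le x\le L.
$$

These coefficients are positive. Interchanging $x$ and $y$, we conclude that

$$
G(x,y)\le G(0,y),\qquad\int_0^LG(0,y)\,dy=\tfrac12\coth\tfrac L2.\tag{7}
$$

For a band of width $d$, the eigenvalues of $Q$ are

$$
q^2+\sigma\left[G_q(0)\pm G_q(d)+G_0(d)-G_0(0)\right].
$$

They are at least $q^2-\sigma d/2$, so all modes with $q\ne0$ are stable when the band is thin. At $q=0$ there remain the translation and the mode $\phi=1$. The latter gives

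$$
S=\frac{\sigma G_0(d)}L\to\frac\sigma{2L}\coth\frac L2\quad\text{as }d\to0.\tag{8}
$$

### B. Solitary disk

For a disk of radius $a$, the angular modes have eigenvalues

$$
e_n=\frac{n^2-1}{a^2}-\sigma a\left(I_1K_1-I_nK_n\right),
$$

with the Bessel functions taken at $a$. (The coupling is printed as $b\mu$ in Ref. [1]; the fields given there yield $2b\mu$.) If $e_n\ge0$ for all $n\ge2$, the stiffness is that of the uniform mode:

$$
2\pi S_0(a)=\sigma\Delta(a)-a^{-3},\qquad\Delta=I_0K_0-I_1K_1.\tag{9}
$$

The addition theorem gives $I_nK_n=\pi^{-1}\int_0^\pi K_0(r)\cos n\alpha\,d\alpha$, where $r=2a\sin(\alpha/2)$. Hence

$$
\Delta=\frac1\pi\int_0^\pi K_0(r)(1-\cos\alpha)\,d\alpha,\qquad
a|\Delta'|=\frac1\pi\int_0^\pi rK_1(r)(1-\cos\alpha)\,d\alpha.\tag{10}
$$

Thus $\Delta$ is positive, decreasing and convex, and $a|\Delta'|$ is decreasing.

The function $S_0$ tends to $-\infty$ as $a\to0$ and to zero as $a\to\infty$. For $\sigma\ge3.34$ it is positive at $a=2.2$ (Table I). It then attains its maximum $g_*>0$, at an *optimal* radius satisfying $\sigma a^4|\Delta'|=3$.

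An optimal disk is stable to deformations. Indeed, $\sin n\alpha/(n\sin\alpha)$ is the mean of $\cos j\alpha$ over $j=n-1,n-3,\dots,1-n$. The mean of $j^2$ is $(n^2-1)/3$, and $1-\cos j\alpha\le j^2(1-\cos\alpha)$. Integrating by parts, we obtain for $n\ge2$

$$
\begin{aligned}
I_1K_1-I_nK_n&=\frac a\pi\int_0^\pi K_1(r)\cos\frac\alpha2\left(\sin\alpha-\frac{\sin n\alpha}n\right)d\alpha\\
&\le\frac{n^2-1}{3\pi}\int_0^\pi rK_1(r)\cos^2\frac\alpha2\,(1-\cos\alpha)\,d\alpha<\frac{n^2-1}3\,a|\Delta'|.
\end{aligned}
$$

At an optimal radius, therefore,

$$
e_n>0\quad(n\ge2),\qquad S=g_*.\tag{11}
$$

## IV. Stability of extended patterns

### A. Displacement of arcs

Let $h$ be the total length of the projection of $\Gamma$ on the $y$ axis. The set where $n_x\ne0$ is a union of arcs, on each of which $y$ is monotonic and $|dy|=|n_x|\,dl$. Select finitely many of these arcs, and put $\phi=|n_x|$ on them and $\phi=0$ elsewhere. This function is Lipschitz, since $n_x$ vanishes at the ends of each arc.

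The Frenet equations and Eq. (4) give

$$
-(n_x)_{ll}-\kappa^2n_x+\sigma(\partial_nw)n_x=\sigma\,\partial_xw.
$$

Integration by parts on each arc then removes the curvature from Eq. (6):

$$
Q(\phi)=\sigma\int_{\rm arcs}n_x\,\partial_xw\,dl+\sigma\iint G\,\phi\,\phi'\,dl\,dl'.
$$

Let $M(y)$ be the number of points of the selected arcs at height $y$. Then $\int\phi\,dl=\int M\,dy$. Equations (3) and (7), with Young's convolution inequality, yield

$$
Q(\phi)\le\frac\sigma2\coth\frac L2\int(M+M^2)\,dy.\tag{12}
$$

We now choose the arcs. If some arc covers a vertical distance of at least $L$, we take it alone.

Otherwise each arc projects one-to-one onto an interval. By Sard's theorem these intervals cover almost all of the projection of $\Gamma$. We take finitely many that cover a length $h'$ arbitrarily close to $h$, and discard the redundant ones. Of three intervals with a common point, one lies in the union of the other two, so now $M\le2$.

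In either case $M$ takes at most two consecutive positive values on its support, of length $h'$. Let $\bar M\ge1$ be its mean there, and $\vartheta$ the fractional part of $\bar M$. The mean of $M+M^2$ is

$$
\bar M+\bar M^2+\vartheta(1-\vartheta)\le2\bar M^2.
$$

Equations (5) and (12) now give $gh'\le\sigma\coth(L/2)$. A kink winding around the plate has $h=L$ for one of the two axes. Together with Eq. (8), this proves the following.

**Criterion 1.** *For all $\sigma$, $L$ and $\nu$, a stable pattern satisfies*

$$
gh\le\sigma\coth(L/2).\tag{13}
$$

*In particular, no pattern containing a kink that winds around the plate is stable when $g>(\sigma/L)\coth(L/2)$. Below half this value, a thin straight band is stable for a suitable $\nu$.*

### B. Bound on the curvature

Consider a stable pattern in the plane, or on a plate with $L\ge1$, and suppose that $\Lambda>\sigma+1$. By Eq. (4), $\kappa\ge\Lambda-\sigma>1$, so every closed kink is a convex oval of length less than $2\pi$.

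A convex curve has length at most $2\pi r$ inside any circle of radius $r$. The integral of $G$ along the oval is therefore bounded by an absolute constant $C$. Taking $\phi=1$ on one oval and zero elsewhere, we find from $Q\ge0$ that

$$
(\Lambda-\sigma)^2\le\sigma\left(C+\tfrac12\right).
$$

Thus $\Lambda$ is bounded above. On a plate, a lower bound follows by interchanging the states. In the plane, $\Lambda>0$, as is seen at an outermost point of $\Gamma$. Hence

$$
|\kappa|\le\kappa_m(\sigma).\tag{14}
$$

Every contractible kink consequently has length at least $2\pi/\kappa_m$. Its width is at least $1/\kappa_m$ in every direction, since its tangent has to turn through a right angle.

## V. Stability of solitary structures

### A. Dilation

For a solitary structure, write $A=\pi\rho^2$, $P=2\pi R$ and $\xi=R/\rho\ge1$. Let $\langle f\rangle_\Omega$ be the mean of $f(r)$, $r=|\mathbf x-\mathbf x'|$, over pairs of points of $\Omega$. Dilation by a factor $\tau$ gives

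$$
E(\tau)=\tau P-\tau^2\Lambda A+\frac{\sigma A^2}{4\pi}\,\tau^4\langle K_0(\tau r)\rangle_\Omega.
$$

The normal displacement is $\phi=\mathbf x\cdot\mathbf n$, with $\int\phi\,dl=2A$. Since $E'(1)=0$, we have $Q=E''(1)-E'(1)$, and $\Lambda$ drops out. Bessel's equation gives

$$
Q(\mathbf x\cdot\mathbf n)=2\pi\rho^4J,\qquad J=\sigma D-\frac\xi{\rho^3},\qquad D=\tfrac18\langle k\rangle_\Omega,\tag{15}
$$

where

$$
k(r)=(8+r^2)K_0(r)-6rK_1(r).
$$

It follows that

$$
2\pi S\le J.\tag{16}
$$

For a disk, $\mathbf x\cdot\mathbf n$ is constant, so Eq. (9) shows that $D=\Delta(\rho)$.

Stationarity has one further consequence. No straight line can miss $\Gamma$ and leave parts of $\Omega$ on both sides, because moving these parts apart would lower $E$ at first order. Almost every line that meets the convex hull of $\Omega$ therefore crosses $\Gamma$ at least twice. The Cauchy–Crofton formula expresses length as half the measure of the intersecting lines, counted with multiplicity. It gives

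$$
\text{perimeter of the convex hull of }\Omega\ \le\ P.\tag{17}
$$

In the next subsection we use only Eq. (17), and not stationarity itself.

### B. Comparison with a disk

The Riesz rearrangement inequality [14] states that, for nonincreasing $f$, the mean $\langle f\rangle_\Omega$ is at most its value for the disk of equal area. It cannot be applied to $k$, which has a negative minimum near $r=1.7$. The rise beyond this minimum is, however, both small and slow. Appendix B shows that, with $\eta=0.04375$,

$$
k(r')-k(r)\le8\eta\quad(r'>r),\qquad k'(r)\le2\eta r.\tag{18}
$$

By the first inequality, the nonincreasing function $\sup_{r'\ge r}k(r')$ lies between $k$ and $k+8\eta$. Applying the Riesz inequality to it gives

$$
D\le\Delta(\rho)+\eta.\tag{19}
$$

By the second, $k-\eta r^2$ is nonincreasing. Since $\langle r^2\rangle=\rho^2$ for the disk,

$$
D\le\Delta(\rho)+\frac\eta8\left(\langle r^2\rangle_\Omega-\rho^2\right).
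$$

Now $\langle r^2\rangle_\Omega=2I/A$, where $I$ is the moment of inertia of $\Omega$ about its centroid. This is at most the moment of the convex hull about any point. By Eq. (17) and Hall's inequality (Appendix A), $I\le\pi R^4/2$. Therefore

$$
D\le\Delta(\rho)+\frac\eta8\,\rho^2(\xi^4-1).\tag{20}
$$

A shape can thus exceed the value of $D$ for a disk only by lengthening its boundary, which lowers the second term of $J$.

To compare the two effects, set $\theta=\max\{D-\Delta(\rho),0\}/\eta$. By Eq. (19), $0\le\theta\le1$. Equation (20) and the concavity of the fourth root give

$$
\xi\ge(1+8\theta/\rho^2)^{1/4}\ge1+\theta(\xi_*-1),\qquad\xi_*=(1+8/\rho^2)^{1/4}.
$$

Substituting in Eq. (15), we obtain

$$
J\le(1-\theta)\,2\pi S_0(\rho)+\theta F(\rho),\qquad F(\rho)=\sigma\left[\Delta(\rho)+\eta\right]-\frac{\xi_*}{\rho^3}.\tag{21}
$$

The shape has been eliminated, and only a function of one variable remains. Appendix C shows that

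$$
F(\rho)\le2\pi g_*-0.004\quad\text{for all }\rho>0,\quad\text{if }\sigma\ge\sigma_1\equiv6\sqrt2,\tag{22}
$$

that is, if $\mu\ge2$. In this range every bounded region satisfying Eq. (17) obeys

$$
J\le2\pi g_*.\tag{23}
$$

### C. Critical level of control

Let $\mu\ge2$. Equations (16) and (23) give $S\le g_*$ for every solitary structure.

For $N$ structures, $Q$ is the sum of the individual forms. Choose on each structure the dilation with $\int\phi\,dl=1$. Then Eq. (5) requires $Ng_*\ge gN^2$. Conversely, for $N$ equal optimal disks, Eq. (11) gives

$$
Q\ge g_*\sum_j\left(\int\phi_j\,dl\right)^2\ge\frac{g_*}N\left(\int\phi\,dl\right)^2.
$$

These disks are therefore stable whenever $Ng\le g_*$.

It remains to identify the structures that survive near the limit. Take any sequence of solitary structures with $S\to g_*$. By Eqs. (21) and (22), $\theta\to0$ and $S_0(\rho)\to g_*$. Along a subsequence, $\rho$ tends to an optimal radius $a$. The inequality

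$$
J\le2\pi S_0(\rho)+\sigma\eta\theta-(\xi-1)/\rho^3
$$

then forces $\xi\to1$.

If the closed kinks have lengths $l_j$, the isoperimetric inequality gives $4\pi A\le\sum l_j^2$. Since $l_j\ge2\pi/\kappa_m$ and $P^2-4\pi A\to0$, there is eventually only one kink. Both $\kappa$ and $\kappa_l=-\sigma w_l$ are bounded. After translations and passage to a subsequence, this kink converges in $C^2$ to a curve with $P^2=4\pi A$, that is, to a circle.

Write the kink as $r=a+\zeta(\alpha)$, with the centre chosen so that $\zeta$ has no first harmonics. Project Eq. (4) on the harmonics $n\ge2$. The linearized equation is invertible by Eq. (11). The implicit function theorem thus gives a unique small solution for each small mean value of $\zeta$. A constant $\zeta$ is a solution, so the kink is eventually an exact circle. As the sequence was arbitrary, we have proved the following.

**Criterion 2.** *Let $\mu\ge2$. Every solitary structure has $S\le g_*$. A stable collection of $N$ solitary structures exists for some $\nu$ if and only if $Ng\le g_*$. Moreover, there is $\delta(\sigma)>0$ such that every solitary structure stable at some $g>g_*-\delta$ is a disk.*

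### D. Weak inhibition

For smaller $\sigma$ we use a boundary representation of the kind employed in Refs. [8,10]. With $\psi=4K_0-rK_1$, we have $k(|\mathbf z|)=\nabla\cdot[\psi(|\mathbf z|)\mathbf z]$. The divergence theorem gives

$$
A^2\langle k\rangle_\Omega=\int_\Gamma dl\int_\Omega\psi(r)\,(\mathbf x-\mathbf x')\cdot\mathbf n(\mathbf x)\,d\mathbf x'\le2P\int_0^\infty|\psi|r^2\,dr.
$$

In the last step the inner integral was extended to all points where its integrand is positive.

The ratio $K_0/(rK_1)$ is decreasing, because $K_0<K_1$. Hence $\psi$ has a single zero $r_0$, and the tables [17] place it between 3.5 and 3.6. We use the relations

$$
r^2\psi=(r^3K_0)'+r^2K_0,\qquad\int_0^\infty r^2K_0\,dr=\frac\pi2,\qquad\int_{r_0}^\infty r^2K_0\,dr\ge r_0^2K_1(r_0)+r_0K_0(r_0).
$$

Since $r_0K_1(r_0)=4K_0(r_0)$ and $K_0(3.5)<0.0196$, they give

$$
\int_0^\infty|\psi|r^2\,dr\le\frac\pi2+2(r_0^3-5r_0)K_0(r_0)<2.70.
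$$

Thus $D<0.43\,\xi/\rho^3$, and $J<0$ whenever $\sigma\le\sigma_0\equiv2.3$. For a fixed region $J$ is an affine function of $\sigma$, so we may interpolate between this bound and Eq. (23) at $\sigma_1$.

**Criterion 3.** *For $\sigma\le2.3$ no solitary structure is stable, even without global control. For $\sigma_0<\sigma<\sigma_1$, a stable collection of $N$ solitary structures satisfies*

$$
Ng\le g_*(\sigma_1)\,\frac{\sigma-\sigma_0}{\sigma_1-\sigma_0}.\tag{24}
$$

*For $\sigma\ge3.34$ and $Ng\le g_*(\sigma)$, there is a stable collection of $N$ disks for a suitable $\nu$.*

## VI. Interacting structures on a large plate

We now drop the assumption that the pattern is made of solitary structures. Fix $\mu\ge2$ and $g>0$, and take any sequence of stable patterns on plates with $L\to\infty$.

By Eq. (13), the projections of $\Gamma$ on both axes have bounded length, so the kinks are eventually contractible. By Eq. (14), each projection consists of a bounded number of intervals. Hence $\Gamma$ is covered by a bounded number of rectangles of bounded size.

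Passing to a subsequence, we group the kinks into $N$ clusters of uniformly bounded diameter whose mutual distances tend to infinity. The rest of the plate is in one state, which we may take to be the upper one. Each cluster then bounds a planar region $\Omega_j$.

Dilate each $\Omega_j$ about one of its points $\mathbf x_j$, so that $\phi=t_j(\mathbf x-\mathbf x_j)\cdot\mathbf n$ on its boundary. The interaction with the other clusters and with periodic images is an integral over bounded regions. Its kernel tends to zero together with its derivatives. The calculation leading to Eq. (15) therefore gives

$$
Q=\sum_jt_j^2\left[2\pi\rho_j^4J_j+o(1)\right],\tag{25}
$$

where the last equality is understood with an error $o(1)\sum_jt_j^2$, uniformly in the $t_j$.

Since $k$ is integrable over the plane, $Q\ge0$ implies $P_j\le{\rm const}\cdot A_j+o(1)$. As $P_j\ge2\pi/\kappa_m$, the areas $A_j$ stay bounded away from zero.

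Next, each $\Omega_j$ satisfies Eq. (17) for large $L$. Suppose that a line separates it into parts $\Omega'$ and $\Omega''$, the latter having area at least $A_j/2$. Because $\Omega''$ has bounded diameter, a fixed amount of its area lies at least a fixed distance from the line. Moving $\Omega'$ away from the line then lowers their interaction energy at a rate at least $c_0|\Omega'|$, with $c_0>0$ independent of $L$. The distant clusters and images contribute only $o(1)|\Omega'|$. This contradicts stationarity.

Equation (23) thus applies to every cluster. Taking $t_j=1/(2A_j)$ in Eq. (25), we obtain $gN^2\le Ng_*+o(1)$, and hence $Ng\le g_*$.

Conversely, let $g<g_*$. By Eq. (11) and the implicit function theorem, applied at fixed area to curves with the symmetry of the square, an optimal disk persists on a large plate as a nearly circular stationary spot. In the plane, the form $Q-g(\int\phi\,dl)^2$ has two zero eigenvalues, and all the others are positive. On the plate the positive ones remain positive, while the other two remain zero by translational symmetry. The spot is therefore stable.

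**Criterion 4.** *Let $\mu\ge2$ and $g>0$. There are constants $L_0$ and $\ell$ such that, for $L\ge L_0$, the kinks of every stable pattern can be covered by at most $g_*/g$ disks of radius $\ell$. If $g>g_*$, all inhomogeneous stationary states on a sufficiently large plate are unstable, for every $\nu$. If $g<g_*$, such a plate carries a stable spot for a suitable $\nu$.*

The first statement follows because, if it failed, there would be a sequence of patterns none of whose subsequences has at most $g_*/g$ bounded clusters. For $\sigma_0<\sigma<\sigma_1$, the same proof gives the upper bounds with $g_*$ replaced by the right side of Eq. (24).

## VII. Discussion

The sequence of transitions seen in Ref. [2] is now established, within Eq. (2), for all shapes. Patterns spanning the plate are lost first, at a level of control between $\frac12$ and $1$ times $(\sigma/L)\coth(L/2)$. At a fixed level $g>0$, a large plate can hold only bounded clusters, and their number is at most $g_*/g$. The last stable solitary structure is a disk, and homogeneity is restored at $g_*$.

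In the notation of Ref. [1], $\beta_2=\pi Ng/2b$, and Eq. (1) reads

$$
\beta_2\le\max_a\left[\frac\mu2\,\Delta(a)-\frac1{4ba^3}\right].
$$

Equality defines the tip of the cusped region of stable disks found there. For $\mu\ge2$, this tip is thus the limit for solitary structures of every kind. For strong inhibition, the optimal radius is $a\approx(3/\sigma)^{1/3}$ and $g_*\sim(\sigma/6\pi)\ln\sigma$.

The instabilities persist if the inhibitor relaxes in a finite time $\tau_v$. For a mode with growth rate $\lambda\ge0$, the kernel in the double integral of Eq. (6) becomes the Green's function of $1+\tau_v\lambda-\nabla^2$. The lowest eigenvalue $e(\lambda)$ of the form $Q-g(\int\phi\,dl)^2$ is continuous and bounded below. If $e(0)<0$, the dispersion relation $\lambda+e(\lambda)=0$ therefore has a positive root. The sufficient conditions for stability, on the other hand, do rely on a fast inhibitor.

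Three points remain open:

- For $0.54<\mu<2$ we have bounds only, and have not proved that the disk is the stiffest structure.
- The threshold for spanning patterns is determined only within a factor of two.
- The maximal number of structures is shown to be attained in the solitary approximation. On a finite plate we have proved the upper bound, but constructed only a single spot.

## Appendix

All numerical values below follow from standard tables of Bessel functions [17].

### A. Moment of inertia

Hall's inequality [15] states that a convex region of perimeter $2\pi R$ has moment of inertia at most $\pi R^4/2$ about its centroid. We include a short proof.

Parametrize the boundary counterclockwise as $z(t)=\sum z_ne^{int}$, with $|z'|=R$ and the origin chosen so that $z_0=0$. Then $\sum n^2|z_n|^2=R^2$. Let $Z=z^2$. The moment about the origin, which is at least that about the centroid, equals

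$$
\frac18\int_0^{2\pi}{\rm Im}(\bar ZZ')\,dt=\frac\pi4\sum n|Z_n|^2\le\frac\pi8\left(\sum n^2|Z_n|^2+|Z_1|^2\right).
$$

Parseval's identity gives $\sum n^2|Z_n|^2=4R^2\sum|z_n|^2$. Also $Z_1=2\sum_{n\ge2}z_nz_{1-n}$, so that $|Z_1|^2\le4R^2\sum_{n\ge2}|z_n|^2$. The moment is therefore at most $(\pi R^2/2)\sum n^2|z_n|^2=\pi R^4/2$.

### B. Proof of Eq. (18)

Put $f=k'/r$ and $\omega=K_0/K_1$. The ratio $\omega$ is less than 1, and it is increasing because $K_0$ is logarithmically convex. Differentiation gives

$$
f=K_1\left(8\omega-r-\frac8r\right),\qquad f'=\left(r+\frac8r\right)K_1\,(\omega-\omega_*),\qquad\omega_*=\frac{8(r^2-2)}{r(r^2+8)}.
$$

The function $\omega_*$ increases up to $r\approx3.9$ and then decreases, with $\omega_*(4)>1$. We need the following values.

| $r$ | 1.4 | 2 | 2.2 | 2.3 | 2.7 |
|---|---|---|---|---|---|
| $\omega$ | 0.759 | 0.814 | 0.827 | 0.833 | 0.853 |
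| $\omega_*$ | $<0$ | 0.667 | 0.804 | 0.861 | 1.025 |

Comparing neighbouring columns shows that $f$ increases on $(0,2.2]$ and decreases on $[2.3,4]$. On $[2.2,2.3]$ we have $f'<5.84\times0.108\times0.030<0.02$, while $f(2.2)<0.0845$. For $r\ge4$ we have $f<2K_1(4)<0.025$. Hence $f<0.0875=2\eta$ everywhere, which is the second inequality.

For the first, we use $-0.0172<f(1.7)<0<f(1.8)$ and $k(1.7)=-0.33324$. Thus $k$ decreases on $(0,1.7]$, and $k>-0.3364$ on $[1.7,1.8]$. It increases on $[1.8,4]$, since $f$ increases up to 2.2 and $8\omega>6\ge r+8/r$ on $[2.2,4]$. For $r\ge4$, $k>-6rK_1\ge-24K_1(4)>-0.30$.

From above, $k<(r-2)(r-4)K_0$. Hence $k(4)<0$, and $k$ is negative throughout $[1.7,4]$. For $r\ge4$,

$$
k<\sqrt{\pi/8}\,(r-2)(r-4)e^{-r}<0.0135,
$$

the maximum of the middle expression being at $r=4+\sqrt2$. Any rise of $k$ is therefore less than $0.3364+0.0135<0.35=8\eta$.

### C. Proof of Eq. (22)

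Define

$$
H(\rho)=\xi_*/\rho^3,\qquad T(\rho)=\sigma_1\left[\Delta(1)-\eta-\Delta(\rho)\right]+H(\rho).
$$

**Table I.**

| $\rho$ | 1 | 1.1 | 1.2 | 1.3 | 1.4 | 1.5 | 1.6 | 1.8 | 2.2 |
|---|---|---|---|---|---|---|---|---|---|
| $\Delta$ | .19287 | .15988 | .13332 | .11178 | .09420 | .07978 | .06788 | .04979 | .02818 |
| $H$ | | | .9260 | .7043 | .5472 | .4329 | .3479 | .2340 | .1199 |
| $T$ | | | 1.0601 | 1.0212 | 1.0132 | 1.0213 | 1.0373 | 1.0769 | 1.1461 |

*Case $\rho\le1.2$.* Compare with the disk of radius $a=\rho\,\xi_*^{-1/3}$, for which $a^{-3}=H(\rho)$. In this range $a/\rho\le1.03/1.2$. Since $a|\Delta'(a)|$ is decreasing and $\Delta$ is convex,

$$
\Delta(a)-\Delta(\rho)\ge\Delta(1.03)-\Delta(1.2)\ge1.7\left[\Delta(1.1)-\Delta(1.2)\right]>0.045.
$$

Therefore

$$
2\pi g_*-F\ge2\pi S_0(a)-F=\sigma\left[\Delta(a)-\Delta(\rho)-\eta\right]>0.001\,\sigma>0.004.
$$

*Case $\rho\ge1.2$.* Compare with the disk of radius 1. The bracket in $T$ is now positive, so for $\sigma\ge\sigma_1$

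$$
2\pi g_*-F\ge2\pi S_0(1)-F\ge T(\rho)-1.
$$

For $\rho\ge2.2$, the first term of $T$ alone exceeds 1.026.

Between neighbouring nodes $\rho_i<\rho_{i+1}$, the concave function $-\Delta$ lies above its chord. For $H$, write $-\rho H'/H=m=3+4/(\rho^2+8)$. Then

$$
H''=\frac{(m^2+m-\rho m')H}{\rho^2}\le\frac{16H}{\rho^2}.
$$

Hence $H$ falls below its chord by at most $2H(\rho_i)(\rho_{i+1}/\rho_i-1)^2$. On the six intervals from 1.2 to 2.2, these errors are less than 0.013, 0.009, 0.006, 0.004, 0.011 and 0.024, respectively. Subtracting each from the smaller end value of $T$ gives $T>1.004$ throughout. This proves Eq. (22).
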